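\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\G}{{\sf G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\title{Can a Hamilton cycle in a random graph be found in logarithmic space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a Hamilton cycle in the random graph $\G(n,p)$, a standard example of an NP-hard task that is easy on average. With high probability the cycle exists exactly when the minimum degree is at least two, and a long line of work has reduced the time needed to find it. Near the threshold, those algorithms store and repeatedly edit paths on a linear number of vertices. The degree condition, in contrast, can be tested with a few counters. This raises a question:
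\begin{quote}
\textit{Does constructing a Hamilton cycle in a random graph take more memory than predicting that there is one?}
\end{quote}
We show that it does not, up to a constant factor. We give a deterministic algorithm that uses $O(\log n)$ bits of space on every input and is not told $p$.
\begin{enumerate}
\item For every $p$, the probability that $\G(n,p)$ is Hamiltonian and the algorithm outputs no Hamilton cycle is $o(1)$.
\item In particular, it succeeds with high probability whenever $np-\ln n-\ln\ln n\to\infty$.
\end{enumerate}
The algorithm never rotates a path or merges two cycles. It defines about $n^{3/2}$ cycle covers, each computable in logarithmic space, and we prove that one of them is a single cycle.
\end{abstract}

\section{Introduction}
A Hamilton cycle visits every vertex of a graph exactly once. For the random graph $\G(n,p)$ there are two associated tasks. In the \emph{decision} problem we must say whether such a cycle exists, and in the \emph{search} problem we must list its vertices in order.

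Koml\'os and Szemer\'edi \cite{KS83} showed that the only likely obstruction is a vertex of degree less than two, which puts the threshold at $np=\ln n+\ln\ln n$. Bollob\'as, Fenner and Frieze \cite{BFF87} gave a polynomial time search algorithm that works down to this threshold. Thus decision and search are both easy when the resource is time. We consider memory instead.
\begin{quote}
\textit{Can a Hamilton cycle in $\G(n,p)$ be found with $O(\log n)$ bits of working space, as soon as one exists?}
\end{quote}
Such an algorithm can remember only a constant number of vertex names at once. It reads the graph from a read-only input and prints the cycle to a write-only output.

\textbf{Decision:}

Counting the neighbours of each vertex in turn takes $O(\log n)$ bits. By \cite{KS83}, this answers the decision problem correctly with high probability, but it says nothing about where the cycle is.

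\textbf{Search:}

Two established approaches suggest themselves, and each has an obstacle.
\begin{enumerate}
\item The rotation-extension algorithms \cite{AV79,Sha83,BFF87} change a long path one step at a time. Each step depends on the current order of the path, so they keep $\Omega(n)$ bits of state.
\item One can instead compute a cycle cover by bipartite matching and then merge its cycles \cite{Kar79,Fri88}. Matching has parallel algorithms based on determinants \cite{MVV87}, but the best known space bound for the determinant is $O(\log^2 n)$, and bipartite perfect matching is NL-hard \cite{CSV84}. Moreover, a random cover has about $\ln n$ cycles. Merging them in turn, with one vertex name stored per merge, again costs order $\log^2 n$ bits.
\end{enumerate}
Our main result answers the question positively. Theorem~\ref{thm:main} in Section~\ref{sec:alg} is the formal version.
\begin{quote}
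One deterministic $O(\log n)$ space algorithm solves the search problem in $\G(n,p)$ for all $p$. Its success probability is within $o(1)$ of the probability that the minimum degree is at least two.
\end{quote}
To our knowledge, no $O(\log n)$ space algorithm, deterministic or randomized, was known for any $p=\mathrm{polylog}(n)/n$ above the threshold.

\textbf{Open Problem:} Our algorithm may report failure on a Hamiltonian graph. Is there an algorithm that is correct on every graph and has \emph{expected} space $O(\log n)$ on $\G(n,p)$?

\subsection{Related Work}

\textbf{Sequential Algorithms:} P\'osa \cite{Pos76} proved Hamiltonicity for $np\ge C\ln n$, and Angluin and Valiant \cite{AV79} gave a fast algorithm in that range. The range was extended in \cite{Sha83,BFF87}. Nenadov, Steger and Su \cite{NSU21} obtained $O(n)$ time for $np\ge C\ln n$, and Anastos \cite{Ana23} did so at the threshold. Frieze's bibliography \cite{Fri19} surveys the area.

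\textbf{Parallel and Distributed Algorithms:} For constant $p$, Frieze \cite{Fri87} and MacKenzie and Stout \cite{MS93} gave PRAM algorithms with times $O((\log\log n)^2)$ and $O(\log^* n)$. Turau \cite{Tur18} gave an $O(\log n)$ round distributed algorithm for $p$ of order at least $\log^{3/2}n/\sqrt n$. The closest explicitly posed question that we know of is in \cite{Fri19}, which asks for $\mathrm{poly}(\log\log n)$ parallel time at the threshold. We do not answer that question. By pointer jumping on the configuration graph, our theorem does give deterministic $O(\log n)$ parallel time there, with polynomially many processors.

\textbf{Small Space on Random Inputs:} Mardia \cite{Mar21} recovers a planted clique of size $C\sqrt n$ in $O(\log n\cdot\log^*n)$ space. We use two devices found there: fixed classes of vertex names serve in place of random vertex subsets, and the survivors of a sequence of filtering rounds are recomputed on demand. For denser graphs we also extract random bits from the input, an idea developed by Goldreich and Wigderson \cite{GW02}.

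\subsection{Notation and Problem Definition}\label{sec:notation}

\paragraph{Notation:} The vertex set is $[n]=\{1,\dots,n\}$, the minimum degree of $G$ is $\delta(G)$, and $\log$ has base two. An event holds \emph{whp} if it has probability $1-o(1)$. We assume that $n$ is large. All asymptotic estimates are uniform in $p$ and in the other parameters of the statement at hand.

Most of the work concerns the \emph{sparse range} $\ln n\le np\le\ln^5 n$. We assume this range everywhere except in Theorem~\ref{thm:main}. Put
\[
d=\lceil np\rceil,\qquad D=np/15,\qquad r=\min\{t\in\mathbb N:D^t\ge\sqrt n\},\qquad \ell=2r+5 .
\]
Since $\ell\sim\ln n/\ln d$, we have
\begin{equation}\label{eq:param}
D^\ell\le nd^7,\qquad d^\ell\le n^2,\qquad \ell=o(d).
\end{equation}

\begin{definition}[Random graph distribution: $\G(n,p)$]\ \\
Each pair of vertices in $[n]$ is an edge with probability $p$, independently of the others.
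\end{definition}

\begin{definition}[Hamilton Cycle Search Problem: ${\sf HC}(n,p)$]\ \\
Given $G\sim\G(n,p)$, output a Hamilton cycle of $G$ or the word \textsc{fail}, so that
\[\Prob(\delta(G)\ge2\text{ and the output is \textsc{fail}})=o(1).\]
\end{definition}

A \emph{cycle cover} is a collection of disjoint oriented cycles of $G$ that contains every vertex. We represent it by its successor map.

\subsection{Our Techniques}
A constant number of logspace stages can be composed in logarithmic space. We therefore want an algorithm with only a constant number of global stages.

\textbf{Small space matching completion:}

Suppose that a matching misses $n/\mathrm{polylog}(n)$ vertices. We pair up the missed vertices and join all the pairs by disjoint augmenting paths in one stage. Each path has length $O(\log n/\log d)$, so its sequence of neighbour indices fits in $O(\log n)$ bits. As in work on disjoint paths in expanders \cite{PU89,BFU94}, each pair has several candidate paths. It accepts one that avoids \emph{every} candidate of every other pair, so no choice waits for another. A candidate is unusable with probability $o(1)$, and $\Omega(\log n)$ nearly independent trials make this small enough for a union bound.

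\textbf{Almost perfect matchings:}

In an expander, a constant number of Hopcroft--Karp phases \cite{HK73} gives the required starting matching; this use of expansion is due to Motwani \cite{Mot94}. Following \cite{LPP15}, we implement a phase by Luby's algorithm \cite{Lub86}. We need only $O(\log\log n)$ of its rounds. Each round adds $O(\log\log n)$ bits, because we store neighbour indices in place of vertex names, as in \cite{Rei08}.

\textbf{From cycle covers to one cycle:}

We first hide the vertices of unusually low degree inside short paths. Three perfect matchings then give a cycle cover. It is well known that relabelling one side of a random matching makes such a cover behave like a random permutation \cite{Kar79,Fri88}. To have this symmetry in a deterministic algorithm, we order that side by adjacency vectors, as in canonical labelling \cite{BES80}.

A random permutation is a single cycle with probability $1/n$. We generate about $n^{3/2}$ covers, indexed by an error-correcting code so that they are far apart, and test each one. A second moment calculation, using Boccara's formula for products of long cycles \cite{Boc80}, shows that some test succeeds.

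\section{Algorithms}\label{sec:alg}
Section~\ref{sec:model} fixes the model. Sections~\ref{sec:complete} and~\ref{sec:almost} give the two matching subroutines. Section~\ref{sec:covers} builds the covers, and Section~\ref{sec:main} proves the main result.

\subsection{Model of Computation}\label{sec:model}
The input is a read-only adjacency matrix and the output is write-only. Only the work tape counts as space. When logspace procedures are composed, an intermediate output is never stored; each of its bits is recomputed when requested.

Until Theorem~\ref{thm:main}, the algorithms receive $d$ and $\ell$ as parameters. They fail at once if the maximum degree exceeds $d^2$, and they also fail if a prescribed choice does not exist. With these conventions the space bounds hold on every graph.

\subsection{Space bounded matching completion}\label{sec:complete}
Consider a bipartite graph with ordered sides $A=A_0\cup\dots\cup A_4$ and $B=B_0\cup\dots\cup B_4$, where $|A|=|B|$ and indices are taken modulo five. A pair in $A_i\times B_{i+c}$ has \emph{class} $c$. Let $M$ be a matching of class 0 edges. Write $a(x)\in A$ and $b(x)\in B$ for the ends of $x\in M$.

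Define a digraph $\cD$ on the set $M$, with an arc $x\to y$ whenever $a(x)b(y)$ is an edge of class 1. Let
\[
T(x,y)=\{z\in M:\dist_\cD(x,z)+\dist_\cD(z,y)\le\ell\}.
\]
List the unmatched vertices in order as $a_1,\dots,a_u$ and $b_1,\dots,b_u$. A \emph{candidate} for $i$ is a pair $(x,y)\in M^2$ such that $a_ib(x)$ is an edge of class 2, $a(y)b_i$ is an edge of class 3, and $1\le|T(x,y)|\le d^{18}$. Let $T_i$ be the union of $T(x,y)$ over the candidates for $i$.

\begin{algorithm}[H]
\KwIn{The bipartite graph and the matching $M$}
\KwOut{A perfect matching}
\lIf{$u>n/d^{40}$}{fail}
\For{$i=1,\dots,u$}{
Find the first candidate $(x,y)$ for $i$ with $T(x,y)\cap T_j=\emptyset$ for all $j\ne i$\;
Find the first shortest path $x=x_0\to\dots\to x_t=y$ in $\cD$\;
Output $a_ib(x_0),\ a(x_0)b(x_1),\ \dots,\ a(x_{t-1})b(x_t),\ a(x_t)b_i$\;
}
Output every edge of $M$ that lies on none of these paths\;
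\caption{\textsc{Matching Completion}}\label{alg:complete}
\end{algorithm}

\begin{lemma}[Completion in one stage]\label{lem:complete}\ \\
Algorithm~\ref{alg:complete} uses $O(\log n)$ space. If it does not fail, it outputs a perfect matching with $o(n)$ edges outside $M$.

Suppose that all ten parts have size $n/15+O(n^{0.99})$, that $M$ is fixed with $u\le n/d^{40}$, and that the following choices are mutually independent.
\begin{enumerate}
\item Each pair of class 1 is an edge with probability $p$.
\item The class 2 neighbourhood of each $a\in A$, and the class 3 neighbourhood of each $b\in B$, is a uniform subset of the appropriate part, of a prescribed size in $[d/50,d^2]$.
\end{enumerate}
Then whp the algorithm finds a suitable candidate for every $i$.
\end{lemma}
\begin{proof}
\textbf{Space usage:} A walk of length at most $\ell$ in $\cD$ is specified by its start and at most $\ell$ indices in $[d^2]$. By \eqref{eq:param} this takes $O(\log n)$ bits. Enumerating walks lets us compute distances up to $\ell$, and hence membership in $T(x,y)$. All other tests need a constant number of nested counters.

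\textbf{Correctness:} The path chosen for $i$ lies in $T_i$ and avoids every other $T_j$. The paths are therefore disjoint, and the output is a perfect matching. It has at most $u(\ell+2)=o(n)$ new edges.

The digraph $\cD$ has the distribution in Lemma~\ref{lem:digraph}, with $Q_i=M\cap(A_i\times B_i)$. Fix an outcome satisfying that lemma. Then $\sum_{x,y}|T(x,y)|\le n^2d^{17}$, so at most $n^2/d$ pairs have $|T(x,y)|>d^{18}$.

Fix $i$ and reveal the neighbourhoods in item 2 for all vertices except $a_i,b_i$. This determines $Z=\bigcup_{j\ne i}T_j$. Each $j$ has at most $d^4$ candidates, so $|Z|\le ud^{22}$. Call $(b,a)\in B\times A$ \emph{usable} if $b=b(x)$ and $a=a(y)$ for some $x,y\in M$ with $1\le|T(x,y)|\le d^{18}$ and $T(x,y)\cap Z=\emptyset$. By Lemma~\ref{lem:digraph}, the number of unusable pairs is at most
\[
2un+o(n^2)+n^2/d+|Z|\,nd^{17}\le\eta n^2,
\]
where $\eta=o(1)$ depends only on $n$.

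Now draw the neighbours of $a_i$ and $b_i$ without replacement, one of each at a time. Given the earlier draws, each new pair is uniform on a product of two sets of size at least $n/16$. It is unusable with probability at most $256\eta$. Thus $i$ has no suitable candidate with probability at most $(256\eta)^{d/50}=n^{-\omega(1)}$. Take a union bound over $i$.
\end{proof}

\subsection{Finding an almost perfect matching in small space}\label{sec:almost}

\begin{lemma}[Small space filtering]\label{lem:filter}\ \\
Fix a constant $C$. Given a graph $F$ with $f\le n^C$ nodes and maximum degree at most $d^C$, one can find in $O(\log n)$ space an independent set $I$ such that at most $f/d^C$ nodes are neither in $I$ nor adjacent to it.
\end{lemma}
\begin{proof}
We first shorten the node names, by a colour reduction in the manner of \cite{Lin92}. For a node $x\in[f]$, let $\rho(x)$ be the least prime that divides no difference $x-y$ with $1\le\dist_F(x,y)\le2$. These differences have $d^{O(1)}$ prime factors in total, since $\log n=O(d)$. The colour $c(x)=(\rho(x),x\bmod\rho(x))$ therefore fits in $w=O(\log d)$ bits, and we may assume $2^w\ge8d^C$. Nodes within distance two have different colours.

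One round uses a seed $(\alpha,\beta)\in\mathbb F_{2^w}^2$. Degrees below refer to the surviving graph. Isolated nodes join $I$. Any other node $v$ \emph{proposes} if the first $\lceil\log(4\deg v)\rceil$ bits of $\alpha c(v)+\beta$ are zero. It joins $I$ if no neighbour of at least its degree also proposes. We then delete the nodes that joined, together with their neighbours.

\textbf{Correctness:} This is Luby's analysis \cite{Lub86}. For a uniform seed, $v$ proposes with a probability $p_v\in[\frac1{8\deg v},\frac1{4\deg v}]$, and proposals within distance two are pairwise independent. Call a non-isolated node $v$ \emph{good} if at least a third of its neighbours have degree at most $\deg v$. At least half of the edges have a good end. Indeed, orient edges towards the larger degree; a non-isolated node that is not good has at least twice as many outgoing as incoming edges.

For good $v$ we have $\sum_{x\sim v}p_x\ge1/24$. Choose a set $S$ of its neighbours with $1/24\le\sum_{x\in S}p_x\le1/4$. Some node of $S$ joins $I$ with probability at least
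\[
\sum_{x\in S}p_x\Big(1-\sum_{y\in S\setminus\{x\}}p_y-\sum_{y\sim x,\ \deg y\ge\deg x}p_y\Big)\ge\frac1{48}.
\]
So some seed removes at least a $1/96$ fraction of the edges. After $O(\log d)$ suitable seeds, at most $f/(2d^C)$ edges survive. One more round removes the isolated nodes and leaves at most $f/d^C$ nodes.

\textbf{Space usage:} A whole sequence of seeds takes $O(\log^2d)=o(\log n)$ bits. We try all sequences and keep one that leaves few enough nodes. The status of $v$ after round $t$ is determined by the statuses after round $t-1$ of the nodes within distance three. We evaluate these recursively. A stack frame holds a constant number of neighbour indices and degree counters, which is $O(\log d)$ bits. The current node and its colour are recomputed in one shared $O(\log n)$ bit area, by following the stored indices from the node first queried. The stack takes $O(\log^2d)$ bits.
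\end{proof}

\begin{lemma}[Almost perfect matching]\label{lem:almost}\ \\
Let $\Gamma$ be a random bipartite graph with edge probability $p$ and two sides of size $N$, where $n/(16\sqrt d)\le N\le n$. A deterministic $O(\log n)$ space algorithm whp finds a matching that misses at most $n/d^{41}$ vertices on each side.
\end{lemma}
\begin{proof}
Put $\varepsilon=d^{-42}$ and $h=337$.

\textbf{Step 1: expansion.} Whp the maximum degree is at most $d^2$, and every set $S$ of $s\ge\varepsilon n$ vertices on one side has at least $\min(d^{1/4}s,2N/3)$ neighbours. For the second claim, choose $S$ and a set of $\lfloor\min(d^{1/4}s,2N/3)\rfloor$ vertices containing all its neighbours. For each $s$ and each side, the union bound gives
\[
(e/\varepsilon)^{2d^{1/4}s}\,e^{-psN/3}\le e^{-s},
\]
because $pN/3\ge\sqrt d/50$.

\textbf{Step 2: the algorithm.} We use the following fact from \cite{HK73}: augmenting along a maximal disjoint family of shortest augmenting paths strictly increases the shortest length of an augmenting path.

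Start with the empty matching. Before phase $i=1,\dots,h$, no augmenting path is shorter than $2i-1$. Form the intersection graph of the augmenting paths of length $2i-1$. It has at most $nd^{4h}$ nodes and degree at most $4h^2d^{4h}$. Lemma~\ref{lem:filter}, with $C=4h+50$, gives a disjoint family that meets all but $n/d^{50}$ of these paths.

Delete the vertices of the paths that it misses. This deletes both ends or neither end of each matching edge, so it creates no augmenting path. The family is now maximal, and we augment along it.

These are constantly many logspace stages. In total they delete a set $Z$ of at most $2h^2n/d^{50}\le\varepsilon n$ vertices. They leave a matching in $\Gamma-Z$ with no augmenting path of length at most $2h-1=673$.

\textbf{Step 3: few vertices are missed.} Suppose that more than $2\varepsilon n$ vertices are unmatched on each side. Let $S_t$ be the set of left vertices reachable in $\Gamma-Z$ from an unmatched left vertex by an alternating path of length at most $2t$. Then $|S_0|\ge\varepsilon n\ge|Z|$.

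For $t<168$, every neighbour of $S_t$ outside $Z$ is matched, and its partner lies in $S_{t+1}\setminus S_0$. Hence $|S_{t+1}|\ge\min(d^{1/4}|S_t|,2N/3)$, and $|S_{168}|\ge2N/3$. The corresponding set on the right is also this large, so by Step 1 an edge joins the two. This gives an augmenting path of length at most $4\cdot168+1=673$, a contradiction.
\end{proof}

\subsection{Finding many cycle covers in small space}\label{sec:covers}
Split $[n]$ into the \emph{parts} $P_k=\{v:v\equiv k\bmod15\}$ and into the \emph{layers} $V_j=\{v:v\equiv j\bmod3\}$. For $0\le c\le4$, a pair in $P_k\times P_{k+1+3c}$ has \emph{class} $c$. Every pair of vertices from different layers has exactly one class.

\begin{itemize}
\item A vertex $v\in P_k$ \emph{owns} its pairs with $P_{k+7}$, $P_{k+5}$ and $P_{k+2}$. These have classes 2, 3 and 4. No pair has two owners.
\item A vertex is \emph{weak} if it has fewer than $d/40$ neighbours in one of those three parts. Let $W$ be the set of weak vertices.
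\item Let $X=\{1,\dots,\lceil n^{0.999}\rceil\}$. The vertices of $W\cup X$ are \emph{marked}.
\item The \emph{key} of $v\in P_k$ is its adjacency vector to $P_{k+2}$.
\end{itemize}

We call $G$ \emph{typical} if it has the following properties. Lemma~\ref{lem:typical} shows that this holds whp.
\begin{description}
\item[(T1)] Degrees are at most $d^2/2$, any two vertices have at most two common neighbours, and $|W|\le n^{0.99}$. Each graph $G[X\cap V_j]$ has at least $n^{0.995}$ isolated edges.
\item[(T2)] No two vertices of degree at most $2001$ are within distance two.
\item[(T3)] Every vertex $v$ has fewer than $2000$ neighbours that are marked or have a marked neighbour other than $v$.
\item[(T4)] Every cycle has three consecutive vertices that are unmarked and have no marked neighbour.
\end{description}

\textbf{Pieces.} Let $G$ be typical with $\delta(G)\ge2$. We partition its vertices into short oriented paths, called \emph{pieces}. The first vertex of a piece is its \emph{entry} and the last is its \emph{exit}.

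First, each weak vertex of degree at most $2001$ selects the edges to its two smallest neighbours. By (T2), any other vertex meets at most one of these edges. Next, each remaining weak vertex $w$ brings its number of selected edges up to two. It uses its smallest neighbours that are not weak and have no weak neighbour except $w$. These exist by (T3).

The selected edges form disjoint paths whose interior vertices are exactly $W$. Orient each from its smaller end to its larger end. Every other vertex is a piece by itself, and is both entry and exit.

Let $V_j$ contain $\alpha_j$ exits and $\beta_j$ entries. These numbers are $n/3+O(n^{0.99})$, and $\sum\alpha_j=\sum\beta_j$. So there are unique integers $k_j$ with
\[
\alpha_j-k_j=\beta_{j+1}-k_{j+1}\quad(j\in\mathbb Z_3),\qquad\min_jk_j=0,
\]
and they are $O(n^{0.99})$. Take the first $k_j$ isolated edges of $G[X\cap V_j]$ whose ends are both one-vertex pieces. Make each of them a piece, oriented as before.

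Now $V_j$ has as many exits as $V_{j+1}$ has entries. Let $\Gamma_j$ be the bipartite graph that $G$ induces between them. Within each part, order the exits by name and \emph{the entries by key}. These keys are distinct by (T1). All computations on $\Gamma_j$ use only its adjacency matrix in this order and its division into parts. It has the form of Section~\ref{sec:complete}, with $A_i\subseteq P_{j+3i}$ and $B_i\subseteq P_{j+3i+1}$.

Perfect matchings of $\Gamma_0,\Gamma_1,\Gamma_2$ join the pieces into a cycle cover. No cycle has fewer than three vertices, since a matching edge advances one layer and a two-vertex piece stays in its layer.

\textbf{Seeds.} Let $q$ be the largest prime not exceeding $\sqrt d$, and let $t=\lfloor\log_q\sqrt n\rfloor$. For an integer $g\ge0$, let $g_1,\dots,g_t$ be its last $t$ digits in base $q$. A \emph{seed} is a function
\[
s(g)=\sum_{i=1}^t\big(c_{i1}g_i+c_{i2}g_i^2+c_{i3}g_i^3\big)\bmod q,\qquad c_{ie}\in\mathbb Z_q .
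\]
There are $q^{3t}=n^{3/2-o(1)}$ seeds. Two distinct seeds agree on at most a $3/q$ fraction of the digit strings, and hence on at most $3N/q+\sqrt n$ integers in $[0,N)$.

\begin{algorithm}[H]
\KwIn{Graph $G$, seed $s$}
\KwOut{Two cycle covers $C_s^+$ and $C_s^-$}
Form the pieces and the ordered graphs $\Gamma_0,\Gamma_1,\Gamma_2$\;
\For{$k\in\mathbb Z_{15}$}{
Let $N$ be largest such that $P_k$ has at least $qN$ exits and $P_{k+1}$ at least $qN$ entries\;
Label the first $qN$ of each, in order, as $a_{g,i}$ and $b_{g,i}$, with $0\le g<N$ and $i\in\mathbb Z_q$\;
Put $s_k=s$ if $k=14$, and $s_k=0$ otherwise\;
For each $i$, apply Lemma~\ref{lem:almost} between $\{a_{g,i}\}_{g<N}$ and $\{b_{g,i+s_k(g)}\}_{g<N}$\;
}
Let $M_s$ be the union of these $15q$ matchings\;
Find the first 4-cycle of $\Gamma_2$ between $P_{14}$ and $P_0$, and remove its vertices from $\Gamma_2$\;
In each $\Gamma_j$, complete the surviving edges of $M_s$ by Algorithm~\ref{alg:complete}\;
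Add the pieces and either perfect matching of the 4-cycle, giving $C_s^+$ and $C_s^-$\;
\caption{\textsc{Cycle Covers}}\label{alg:covers}
\end{algorithm}

\begin{lemma}[Most seeds give covers]\label{lem:covers}\ \\
Algorithm~\ref{alg:covers} uses $O(\log n)$ space. For $G\sim\G(n,p)$, whp either $\delta(G)<2$ or the algorithm succeeds for at least half of the seeds.
\end{lemma}
\begin{proof}
\textbf{Space usage:} The pieces and the ranks of keys are computed by a constant number of nested counting loops. The $15q$ calls to Lemma~\ref{lem:almost} do not depend on each other and share their space. The algorithm is thus a composition of constantly many logspace stages.

\textbf{Correctness:} Reveal $W$, all edges meeting $W$, all edges inside layers, and all edges of class 4. This determines the pieces and the orders. Also reveal, in each $\Gamma_j$, the class 2 degree of every exit and the class 3 degree of every entry.

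If $G$ is typical and $\delta(G)\ge2$, the revealed data have three properties. The pieces and orders are well defined. Each part has $n/15+O(n^{0.99})$ entries and exits. Finally, the revealed degrees lie in $[d/40-2000,d^2]$. The last claim follows from (T3), since every vertex of a piece with more than one vertex is marked or has a weak neighbour. Fix any outcome of the data with these three properties.

Whether a vertex is weak depends only on three counts of edges that it owns. So, given the data, the pairs of classes 0 and 1 in the $\Gamma_j$ are independent with edge probability $p$. The class 2 neighbourhoods of exits and the class 3 neighbourhoods of entries are uniform of their revealed sizes. All of these are mutually independent.

Fix $s$ and reveal class 0. Lemma~\ref{lem:almost} applies to all $15q$ blocks at once, as its proof gives failure probability $n^{-\omega(1)}$. Whp the 4-cycle exists, by the standard threshold for small subgraphs, because $np\to\infty$. Each side of each $\Gamma_j$ then has at most $5qn/d^{41}+O(n^{0.99})\le n/d^{40}$ unmatched vertices.

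Reveal also the edges of $\Gamma_2$ at the four removed vertices. The remaining neighbourhoods are still independent and uniform, and each has lost at most two vertices. Lemma~\ref{lem:complete} now applies to the three graphs.

The initial degree test fails with probability $o(1)$. Hence $\Prob(\delta(G)\ge2\text{ and }s\text{ fails})=o(1)$ uniformly in $s$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Finding a Hamilton cycle in small space}\label{sec:main}

\begin{lemma}[One cover is a single cycle]\label{lem:single}\ \\
For $G\sim\G(n,p)$, whp either $\delta(G)<2$ or one of the covers $C_s^\pm$ is a Hamilton cycle.
\end{lemma}
\begin{proof}
\textbf{Step 1: a symmetry of the input.} Let $R$ be the set of unmarked vertices of $V_0$ with no weak neighbour, and put $R_i=R\cap P_{3i}$ for $i\in\mathbb Z_5$. Let $\sigma$ be a permutation of $R$ that preserves each $R_i$. Form $G^\sigma$ by replacing every edge $uv$ with $u\in V_2$ and $v\in R$ by $u\sigma(v)$.

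This operation preserves $W$. A vertex of $V_2$ keeps its number of neighbours in each part, and a vertex of $R_i$ receives the $V_2$-neighbourhood of a non-weak vertex of the same part. Edges meeting $W$ and edges inside layers do not change. So the pieces and the set $R$ do not change either.

For each possible $R$, these operations are therefore bijections of the graphs with that $R$, and they preserve the number of edges. It follows that if $G\sim\G(n,p)$ and $\sigma$ is uniform given $G$, then $G^\sigma\sim\G(n,p)$.

By Lemmas~\ref{lem:covers} and~\ref{lem:typical}, we may now fix a typical $G$ with $\delta(G)\ge2$ on which at least half of the seeds succeed. It suffices to show that whp over $\sigma$, some cover computed from $G^\sigma$ is a Hamilton cycle.

Keys move together with $V_2$-neighbourhoods. Thus the ordered matrices of the $\Gamma_j$ are the same for $G$ and $G^\sigma$. Also, $G^\sigma$ has maximum degree at most $d^2$. So the same seeds succeed, and each cover changes only in that an edge entering $v\in R$ now enters $\sigma(v)$.

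\textbf{Step 2: restriction to $R$.} Every cycle of a cover computed from $G$ meets $R$. Indeed, the three vertices supplied by (T4) are one-vertex pieces, so they lie in three different layers, and the one in $V_0$ belongs to $R$.

Let $\pi_s^\pm(v)$ be the next vertex of $R$ after $v\in R$ along $C_s^\pm$. The corresponding cover of $G^\sigma$ is a Hamilton cycle exactly when $\sigma\pi_s^\pm$ is a single cycle on $R$.

\textbf{Step 3: comparing seeds.} We check the hypotheses of Lemma~\ref{lem:perms} for the successful seeds. By (T1), $|R_i|=(1-o(1))n/15$. The successor maps of $C_s^+$ and $C_s^-$ differ by a transposition, so their numbers of cycles differ by one. By Step 2, $\pi_s^+$ and $\pi_s^-$ have opposite signs.

Each cover $C_s^\pm$ has only $o(n)$ edges outside $M_s$, and $|V_0\setminus R|=o(n)$. So for all but $o(n)$ vertices $v\in R_i$, we reach $\pi_s^\pm(v)$ along three edges of $M_s$, through
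\[
P_{3i}\to P_{3i+1}\to P_{3i+2}\to P_{3i+3}.
\]
This gives hypothesis (a). Only the edges of $M_s$ from $P_{14}$ to $P_0$ depend on $s$, which gives (b).

If $s(g)\ne s'(g)$, each entry $b_{g,i}\in P_0$ lies in different blocks for $s$ and $s'$, so it cannot have the same partner in both. Distinct seeds therefore share at most $q(3N/q+\sqrt n)=o(n)$ edges from $P_{14}$ to $P_0$, since $N\le n/q$. This gives (c), and Lemma~\ref{lem:perms} applies.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that uses $O(\log n)$ bits of space on every $n$-vertex graph $G$, outputs either a Hamilton cycle of $G$ or \textsc{fail}, and satisfies
\[
\sup_{0\le p\le1}\ \Prob_{G\sim\G(n,p)}\big(\delta(G)\ge2\text{ and the output is \textsc{fail}}\big)\longrightarrow0 .
\]
\end{theorem}
\begin{proof}
We can test whether a successor map is a Hamilton cycle of $G$ by following it from vertex 1 with a counter. The algorithm runs each procedure below with each value of its parameters, reusing space, and prints the first cycle that passes this test. The parameters take $O(\log n)$ bits. In particular, we try all $d,\ell$ with $\frac12\log n\le d\le\lceil\log n\rceil^5$ and $d^\ell\le n^2$; the space bounds above hold for all of them. It remains to treat each range of $p$.

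\textbf{Case 1: $np<\ln n$.} Here $\delta(G)<2$ whp \cite{KS83}, and there is nothing to prove.

\textbf{Case 2: $\ln n\le np\le\ln^5n$.} Run Algorithm~\ref{alg:covers} on every seed and apply Lemma~\ref{lem:single}.

\textbf{Case 3: $\ln^5n<np<n-\ln^5n$.} We thin the graph to reach Case 2. Let $Y$ be the set of pairs inside $V_0\setminus X$. Read their edge indicators two at a time, and keep the first of the two whenever they differ. This is von Neumann's extractor. It gives fair independent bits, independent of the pairs outside $Y$, and whp there are $\Omega(n\ln^5n)$ of them.

Put $w=\lceil2\log n\rceil$ and $K=n\lceil\log n\rceil^2$. Regard the first $Kw$ bits as the coefficients of a polynomial $f$ of degree less than $K$ over $\mathbb F_{2^w}$. Horner's rule evaluates $f$ in logarithmic space, with each coefficient recomputed from the input. Identify the pairs of vertices with distinct field elements. For a parameter $j\le w$, let $G'$ consist of the edges $e\notin Y$ of $G$ for which the first $j$ bits of $f(e)$ are zero.

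Consider a $j$ for which $p'=2^{-j}p$ satisfies $100\ln n\le np'\le200\ln n$. Whp $G$ has at most $n^2p$ edges outside $Y$. Given these edges, the decisions to keep them are $K$-wise independent, and the expected number kept is at most $200n\ln n=o(K)$. By Lemma~\ref{lem:thin}, $G'$ is within total variation distance $o(1)$ of $\G(n,p')$ with the pairs in $Y$ deleted.

By \eqref{eq:weak}, whp $\G(n,p')$ has no weak vertex, and in particular has minimum degree at least two. When there is no weak vertex, deleting the pairs in $Y$ does not affect the covers produced by Algorithm~\ref{alg:covers}. So the procedure of Case 2 whp finds a Hamilton cycle in $G'\subseteq G$.

\textbf{Case 4: $np\ge n-\ln^5n$.} Cut the cyclic sequence $1,2,\dots,n,1$ into segments of five to eight vertices, with consecutive segments sharing an end. The probability that some segment spans two non-edges is $O(n(1-p)^2)=o(1)$. A complete graph on at least five vertices with one edge removed has a Hamilton path between any two vertices. Find such a path between the ends of each segment by exhaustive search.
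\end{proof}

\section{Auxiliary Lemmas}
We use the following form of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be binomial and $0<\gamma\le1$. If $\E Z\le\mu$, then $\Prob(Z>(1+\gamma)\mu)\le e^{-\gamma^2\mu/3}$. If $\E Z\ge\mu$, then $\Prob(Z<(1-\gamma)\mu)\le e^{-\gamma^2\mu/2}$.
\end{lemma}

The next two lemmas collect the facts about random graphs used above. Estimates of this kind on low-degree vertices are standard in the subject \cite{BFF87}.

\begin{lemma}\label{lem:typical}
In the sparse range, $\G(n,p)$ is whp typical.
\end{lemma}
\begin{proof}
The number of neighbours of a vertex in a part has mean $(1+o(1))d/15$. Lemma~\ref{lem:chernoff} gives
\begin{equation}\label{eq:weak}
\Prob(v\in W)\le3\exp\big(-(1-o(1))(5/8)^2d/30\big)\le e^{-d/80}\le n^{-1/80}.
\end{equation}
The bound still holds if we ignore the edges from $v$ to a fixed set of bounded size.

For (T1), use Markov's inequality for $|W|$ and a binomial tail bound for the degrees. The expected number of copies of $K_{2,3}$ is $O(n^5p^6)=o(1)$. Whp $G[X\cap V_j]$ has at least $n^{0.998}$ edges and at most $n^{0.997}d^3$ paths of length two, so most of its edges are isolated. The expected number of pairs violating (T2) is $O(nd^2(d^{2001}e^{-np})^2)=o(1)$.

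We claim that whp
\begin{quote}
$(*)$ every connected induced subgraph with at most $20000$ vertices and a marked vertex is a tree, and has fewer than $2000$ marked vertices.
\end{quote}
A violation gives a subgraph $H$ on $k\le20000$ vertices that is either a tree with $2000$ marked vertices, or has $k$ edges and a marked vertex. A weak vertex of $H$ has few neighbours outside $H$ in one of its three parts. These events are independent of each other and of the edges inside $H$. A vertex in $X$ can be chosen in only $O(n^{0.999})$ ways. So each marked vertex contributes a factor $O(n^{-0.001})$ to the expected count. The two counts are $O(nd^kn^{-2})$ and $O(d^kn^{-0.001})$, which proves $(*)$.

If (T3) fails at $v$, take $v$, $2000$ offending neighbours, and a marked witness for each. By $(*)$ they induce a tree. The witnesses are then distinct, which contradicts $(*)$.

Suppose that a cycle violates (T4). If it has at most $12000$ vertices, adding one marked witness contradicts $(*)$. Otherwise split $12000$ consecutive vertices into $4000$ triples and add a marked witness for each triple. These vertices induce a tree, so a witness serves at most two triples. The tree has at least $2000$ marked vertices, again contradicting $(*)$.
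\end{proof}

\begin{lemma}\label{lem:digraph}
Let $Q_i$, $i\in\mathbb Z_5$, be disjoint sets of size $(1\pm1/d)n/15$. Form $\cD$ by including each arc from $Q_i$ to $Q_{i+1}$ independently with probability $p$. Define $T(x,y)$ as in Section~\ref{sec:complete}. Then whp
\begin{enumerate}
\item every vertex lies in $T(x,y)$ for at most $nd^{17}$ pairs $(x,y)$;
\item $T(x,y)$ is empty for only $o(n^2)$ pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b_t=d^4D^t(1+1/d)^{2t}$, and run a breadth-first search from a vertex $z$, forwards or backwards. If level $t$ has at most $b_t$ vertices, the size of the next level is dominated by a binomial with mean at most $(1+1/d)Db_t$. It exceeds $b_{t+1}$ with probability at most $e^{-d^2/3}=n^{-\omega(1)}$.

So whp every level $t\le\ell$ of every such search has at most $b_t\le8d^4D^t$ vertices. By \eqref{eq:param}, the number of pairs with $z\in T(x,y)$ is at most $64(\ell+1)^2d^8D^\ell\le nd^{17}$.

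For the second claim, fix $x\ne y$. Put $\gamma_t=2^{-t-2}$, $s_0=1$ and
\[
s_{t+1}=\lceil(1-\gamma_t)(1-2/d)Ds_t\rceil .
\]
For $t\le r+4$ we have $D^t/4\le s_t\le n^{1/2+o(1)}$. Grow sets of sizes $s_0,s_1,\dots$ forwards from $x$, each chosen among the out-neighbours of the previous one. Then grow such sets backwards from $y$. Throughout, avoid $x$, $y$ and all vertices already chosen.

At step $t$, the number of available neighbours is binomial with mean at least $(1-2/d)Ds_t$. The step fails with probability at most $\exp(-(D/4)^{t+1}/48)$, and these bounds sum to $o(1)$.

Use $r$ backward steps, and between $r$ and $r+4$ forward steps, chosen so that the last forward set lies in the part just before the last backward set. The possible arcs between these two sets are unexposed, and there are at least $n/16$ of them. One is present with probability at least $1-e^{-np/16}$. Thus $\dist_\cD(x,y)\le\ell$ whp, and Markov's inequality gives the claim.
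\end{proof}

We turn to the facts about permutations. Products are composed from right to left.

\begin{lemma}\label{lem:boccara}
Let $\tau$ be a permutation of $m$ points that moves $h$ of them, and let $c$ be a uniform $m$-cycle. Then $\Prob(c\tau\text{ is an $m$-cycle})\le(2+o(1))/h$ as $h\to\infty$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\lambda_2,\dots$ be the cycle lengths of $\tau$. Boccara's formula \cite{Boc80} states that the probability is
\[
\int_0^1\prod_i\big(x^{\lambda_i}-(x-1)^{\lambda_i}\big)\,dx .
\]
A fixed point contributes the factor 1. For $\lambda\ge2$,
\[
|x^\lambda-(x-1)^\lambda|\le\big(x^2+(1-x)^2\big)^{\lambda/2}\le e^{-\lambda x(1-x)}.
\]
So the integral is at most $\int_0^1e^{-hx(1-x)}dx=(2+o(1))/h$.
\end{proof}

\begin{lemma}\label{lem:perms}
Let $R$ be the disjoint union of sets $R_i$, $i\in\mathbb Z_5$, of size $(1+o(1))n/15$. For each of at least $n^{1.4}$ indices $s$, let $\pi_s^+$ and $\pi_s^-$ be permutations of $R$ of opposite signs. Assume, with uniform error terms, that
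\begin{enumerate}
\item[(a)] each permutation maps all but $o(n)$ points of each $R_i$ into $R_{i+1}$;
\item[(b)] any two agree on all but $o(n)$ points outside $R_4$;
\item[(c)] any two with different indices agree on only $o(n)$ points of $R_4$.
\end{enumerate}
Let $\sigma$ permute each $R_i$ uniformly and independently. Then whp some $\sigma\pi_s^\pm$ is a single cycle.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_0\sigma'$, where $\sigma_0$ acts on $R_0$ and $\sigma'$ acts on the other four sets.

\textbf{Step 1: cycles that avoid $R_0$.} Fix one permutation $\pi$ of the family and put $\rho=\sigma'\pi$. Let $E$ be the set of exceptions to (a), so that $|E|\le\eta n$ with $\eta=o(1)$. On a cycle of $\rho$ that avoids $R_0$, any four consecutive points include one from $E$.

Follow the orbit of a point $x\in E$, revealing values of $\sigma'$ as needed. Stop on reaching $R_0$ or returning to $x$. During the first $\sqrt n$ steps, each revealed value is uniform among at least $n/16$ points. It lies in $E$ with probability at most $16\eta$, and equals $x$ with probability at most $16/n$.

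For $k\le\sqrt n$, the cycle through $x$ therefore has length $k$ and avoids $R_0$ with probability at most $(64\eta)^{\lfloor(k-1)/4\rfloor}\cdot16/n$. Longer cycles contribute $e^{-\Omega(\sqrt n)}$. Summing over $k$ and $x$, we find that whp every cycle of $\rho$ meets $R_0$.

By Markov's inequality, whp this holds for both signs and at least half of the indices. Fix such a $\sigma'$ and keep only these indices. Let $S\ge n^{1.4}/2$ be their number.

\textbf{Step 2: first returns.} Let $\bar\rho_s^\pm$ be the first return map of $\sigma'\pi_s^\pm$ to $R_0$, and put $m=|R_0|$. Then $\sigma\pi_s^\pm$ is a single cycle exactly when $\sigma_0\bar\rho_s^\pm$ is an $m$-cycle. Passing to first returns preserves the number of cycles, so $\bar\rho_s^+$ and $\bar\rho_s^-$ have opposite signs.

Take two permutations with different indices. By (a), (b) and injectivity, all but $o(n)$ points of $R_0$ follow the same route through $R_1,\dots,R_4$ under both. By (a) and (c), all but $o(n)$ of these then go to different points of $R_0$. So the two first return maps disagree on $(1-o(1))m$ points.

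\textbf{Step 3: the second moment.} Let $Z$ count the pairs $(s,\pm)$ for which $\sigma_0\bar\rho_s^\pm$ is an $m$-cycle. Then $\E Z=2S/m\to\infty$.

Given that $c=\sigma_0\bar\rho$ is an $m$-cycle, it is a uniform one. For another member $\bar\rho'$ of the family, $\sigma_0\bar\rho'=c\tau$ with $\tau=\bar\rho^{-1}\bar\rho'$. If $\tau$ is odd, this is not an $m$-cycle. That excludes the other sign of the same index, and one sign of every other index. For each of the remaining $S-1$ members, Step 2 and Lemma~\ref{lem:boccara} bound the probability by $(2+o(1))/m$. Hence
\[
\E[Z(Z-1)]\le\frac{2S}{m}\cdot\frac{(2+o(1))S}{m}=(1+o(1))(\E Z)^2 .
\]
Chebyshev's inequality gives $Z>0$ whp.
\end{proof}

Finally, rare events with enough independence are close to fully independent ones.

\begin{lemma}\label{lem:thin}
Let $U$ be a random subset of $[N]$ whose indicators are $K$-wise independent with mean $\theta$. The total variation distance between $U$ and the fully independent subset with the same means is at most $(2eN\theta/K)^K$.
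\end{lemma}
\begin{proof}
We may assume $N\ge K$. For a set $S$ of size $s<K$, expand $\Prob(U=S)$ by inclusion-exclusion. The terms with at most $K$ indicators are the same under both laws. By the Bonferroni inequalities, the two probabilities differ by at most $\binom{N-s}{K-s}\theta^K$. Summing over $S$ gives $(2^K-1)\binom NK\theta^K$. Under either law, $\Prob(|U|\ge K)\le\binom NK\theta^K$. The distance is therefore at most $2^K\binom NK\theta^K\le(2eN\theta/K)^K$.
\end{proof}

\end{document}
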